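\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\newtheorem*{question}{Question}
\newcommand{\av}{\mathrm{Av}}
\newcommand{\Qb}{\overline{Q}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\textbf{Permutations avoiding 1324\\ and a stretched exponential bound}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\mu$ be the growth rate of the class of permutations avoiding $1324$. The class has at most $\mu^n$ members of length $n$, and numerical evidence suggests that the true count is smaller by a factor of roughly $e^{-c\sqrt n}$. We prove that the count is at least $\mu^n\exp\big(-O((n\log n)^{2/3})\big)$. The proof cuts a large avoider into pieces with empty rows and columns, and then joins arbitrary pieces together without creating a $1324$. As an application, we show that the trees making up a typical avoider have many subtrees of every order of magnitude up to almost $n^{1/3}$, so that the mean size of a subtree is unbounded.
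\end{abstract}

\section{Introduction}

A permutation \emph{contains} a pattern $\pi$ if some subsequence of its values is ordered in the same way as $\pi$, and otherwise it \emph{avoids} $\pi$. Let $a_n$ be the number of permutations of length $n$ in the class $\av(1324)$ of $1324$-avoiders. This class is closed under skew sums, so $a_{n+n'}\geq a_na_{n'}$. By the theorem of Marcus \& Tardos~\cite{MT} and an observation of Arratia~\cite{Arr}, the \emph{growth rate}
$$\mu\;=\;\lim_{n\to\infty}\sqrt[n]{a_n}$$
exists, and $a_n\leq\mu^n$ for every $n$. No formula is known for $a_n$ or for $\mu$.

Claesson, Jel\'inek \& Steingr\'imsson~\cite{CJS} proved that $\mu\leq16$. B\'ona~\cite{Bona} lowered this bound to $13.74$, Bevan, Brignall, Elvey Price \& Pantone~\cite{BBEP} to $13.5$, and Brignall~\cite{Bri} to $13.167248$.

In the other direction, Albert, Elder, Rechnitzer, Westcott \& Zabrocki~\cite{AERWZ} obtained $9.47$. Bevan~\cite{Bev} reached $9.81$ by interleaving trees. This was raised to $10.271$ in~\cite{BBEP}, and to $10.412263$ by Norton~\cite{Nor}.

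These results concern only the exponential factor in $a_n$, but the remaining factor appears to be unusual. From an analysis of the first fifty terms, Conway, Guttmann \& Zinn-Justin~\cite{CGZ}, following~\cite{CG}, conjecture that
\begin{equation}\label{eqConj}
a_n\;\sim\;B\,\mu^n\,\mu_1^{\,n^{\sigma}}n^g,
\end{equation}
with $\sigma=\frac12$, $\mu\approx11.600$ and $\mu_1\approx0.04$. We know of no published lower bound on $a_n/\mu^n$ other than $e^{-o(n)}$, which merely restates the definition of $\mu$. Our main result is a lower bound of the conjectured stretched exponential form.

\begin{thm}\label{thmMain}
There is a constant $C$ such that $a_n\geq\mu^n\exp\big(-C(n\log n)^{2/3}\big)$ for all $n\geq2$.
\end{thm}

In particular, if~\eqref{eqConj} holds with $\mu_1<1$, then $\sigma\leq\frac23$. The theorem also shows that $\sqrt[n]{a_n}$ is within $O(n^{-1/3}(\log n)^{2/3})$ of its limit. It falls short of the conjecture in two respects: we do not reach the exponent $\frac12$, and we prove no stretched exponential upper bound.

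With Theorem~\ref{thmMain}, a family of avoiders can be shown to be negligible even when its deficit from $\mu^n$ is only subexponential. We use this to study the shape of a typical avoider. As we recall below, every $1324$-avoider can be gridded in a staircase, each cell of which holds a plane forest. Bevan~\cite{Bev} asked whether the subtrees along the boundaries of a typical avoider have bounded mean size, while noting that it is unclear how to identify them. If the mean is taken over the subtrees rooted at all the points, then the answer is no, whichever gridding is used.

\begin{thm}\label{thmTrees}
There is a constant $c>0$ such that the following holds for all but a proportion $\exp(-n^{2/3})$ of the $1324$-avoiders of length $n$, when $n$ is large. In every gridding, and for every integer $L$ with $2\leq L\leq n^{1/3}/\log n$, at least $cn/(L\log L)$ points are roots of subtrees with at least $L$ points. Consequently, the mean size of a subtree is $\Omega(\log\log n)$.
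\end{thm}

Our strategy is modelled on the bound of Hammersley \& Welsh~\cite{HW} for self-avoiding walks: we cut a large object into pieces, and turn these, with little loss of information, into pieces that can be joined freely. Cutting a permutation separates the rows of some points from their columns. There may be linearly many such points, so we cannot afford to delete them. Instead, we keep the orphaned rows and columns as \emph{walls}. Two facts make this work. The walls of a piece can be restored to their original roles at a cost of one number per cell. Furthermore, if shifted pieces are followed by shifted reversed pieces, then their walls can be paired up into new points without creating a $1324$.

In Section~\ref{sectStrips} we encode gridded avoiders as \emph{strips} and introduce walls. Section~\ref{sectDepth} shows that little is lost by limiting the number of cells and the lengths of certain runs. The two facts just described are proved in Sections~\ref{sectCut} and~\ref{sectJoin}, and in Section~\ref{sectEnd} we deduce both theorems. Logarithms are natural, and implied constants are absolute.

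\section{Strips of forests}\label{sectStrips}

The \emph{staircase} has cells $C_1,C_2,\ldots$, with $C_{i+1}$ directly below $C_i$ when $i$ is odd and directly to its right when $i$ is even. A \emph{gridding} of a permutation is a placement of its plot in these cells such that the odd cells avoid $213$ and the even cells avoid $132$. Only the assignment of points to cells is recorded, so a gridding is determined by the sizes of its cells. We rely on the following structure theorem.

\begin{prop}[\cite{BBEP} Proposition 1]\label{propGrid}
Every $1324$-avoider has a gridding.
\end{prop}

We describe griddings by forests and words. Without walls, this is a restatement for many cells of the \emph{arch configurations} used for two cells in~\cite{BBEP}.

The \emph{contour word} of a plane forest is obtained by walking around it from left to right, writing $v^+$ on first reaching a vertex $v$ and $v^-$ on last leaving it. Thus the $+$ letters list the vertices in preorder and the $-$ letters list them in postorder. The proper descendants of $v$ are the vertices whose letters lie between $v^+$ and $v^-$. The \emph{subtree} of $v$ consists of $v$ and its proper descendants.

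A \emph{strip} of \emph{depth} $m$ consists of plane forests $F_1,\ldots,F_m$, its \emph{layers}, and words $W_0,\ldots,W_m$ over $\{+,-,\,|\,\}$, its \emph{interfaces}. We write $D_i$ for the contour word of $F_i$, and take $F_0$ and $F_{m+1}$ to be empty. The $+$ letters of $W_i$ are identified, in order, with those of $D_i$, and the $-$ letters of $W_i$ with those of $D_{i+1}$. So a vertex $v$ of $F_i$ has $v^+$ in $W_i$ and $v^-$ in $W_{i-1}$. The letters $|$ are \emph{walls}.

The \emph{positive span} of $v$ is the shortest factor of $W_i$ containing the $+$ letters of its subtree. Its \emph{negative span} is the shortest factor of $W_{i-1}$ containing their $-$ letters. A strip must satisfy two conditions.
\begin{itemize}
\item[(S1)] There are no vertices $u\in F_i$ and $v\in F_{i+1}$, with proper descendants $u'$ and $v'$ respectively, whose letters occur in $W_i$ in the order
$$v'^{\,-}\;<\;u^+\;<\;v^-\;<\;u'^{\,+}.$$
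\item[(S2)] No span contains a wall.
\end{itemize}
The \emph{length} of a strip is the total length of its interfaces. A strip is \emph{closed} if it has no walls.

A closed strip represents a permutation as follows. Label the columns from left to right with the letters of $W_1W_3W_5\ldots$, and label the rows from top to bottom with those of $W_0W_2W_4\ldots$. For each vertex, put a point in the row and column labelled by its two letters. For example, if $F_1$ has a root $a$ with a child $b$, $F_2$ has a root $c$ with a child $d$, and $F_3$ has one vertex $e$, then the interfaces
$$W_0=b^-a^-,\qquad W_1=a^+d^-b^+c^-,\qquad W_2=c^+e^-d^+,\qquad W_3=e^+$$
represent $41532$.

\begin{prop}\label{propBij}
Placing the vertices of $F_i$ in cell $C_i$ gives a bijection between closed strips of depth $m$ and $1324$-avoiders gridded in the first $m$ cells.
\end{prop}

\begin{proof}
A nonempty $213$-avoider is uniquely of the form $(1\oplus\alpha)\ominus\beta$, where $\alpha$ and $\beta$ avoid $213$. By induction, $213$-avoiders correspond to plane forests, the proper descendants of a point being the points to its north-east. The forest is read in preorder from left to right, and in postorder from top to bottom. Similarly, the decomposition $(\alpha\oplus1)\ominus\beta$ makes each $132$-avoider a plane forest, with descendants to the south-west and the two orders exchanged. The word $W_i$ records how $C_i$ and $C_{i+1}$ interleave in the columns or rows that they share. It remains to show that (S1) is equivalent to avoiding $1324$.

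The first and last points of an occurrence of $1324$ form an ascent, so they lie in the same cell or in adjacent cells. The other two points lie in the rectangle that they span. Hence the occurrence lies in $C_i\cup C_{i+1}$ for some $i$. It has two points in each cell, since otherwise an odd cell would contain $213$ or an even cell would contain $132$. Reading the four points from left to right if $i$ is odd, and from top to bottom if $i$ is even, gives precisely the arrangement forbidden by (S1). Conversely, that arrangement is an occurrence of $1324$.
\end{proof}

We use two operations on strips. The \emph{product} $XY$ of strips of equal depth is formed by concatenating corresponding layers and corresponding interfaces. (Empty layers can be appended to equalise depths.) The \emph{reversal} $\overline X$ is formed by listing the layers and interfaces in the opposite order, reading each interface and contour word backwards, and exchanging $+$ with $-$. Both operations preserve (S1) and (S2).

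Let $w_m(s)$ be the number of strips of depth $m$ and length $s$. The \emph{growth rate} of a set of closed strips is the limit superior of the $N$th root of the number of its members with $N$ vertices. Let $\nu_m$ be the growth rate of the set of all closed strips of depth $m$. A permutation of length $N$ has at most $(N+1)^m$ griddings in $m$ cells, and a single layer may be any forest, so
$$4\;\leq\;\nu_m\;\leq\;\mu\;\leq\;16.$$

\section{Bounded depth and bounded runs}\label{sectDepth}

We first show that $\nu_m$ is close to $\mu$. For this we need a supply of strips that can be recovered from their products. These play the role of the pyramids in Viennot's theory of heaps~\cite{Vie}.

A set of vertices of a closed strip forms a left factor exactly when it is a union of trees whose letters make up a prefix of each interface. Call a closed strip \emph{reduced} if every nonempty left factor has a vertex in layer $1$ or layer $2$.

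\begin{prop}\label{propReduced}\leavevmode
\begin{itemize}
\item[(a)] For every closed strip there is a reduced strip that has the same trees and represents the same permutation.
\item[(b)] The nonempty layers of a nonempty reduced strip are consecutive and begin with $F_1$ or $F_2$. So a reduced strip with $n$ vertices may be taken to have depth $n+1$.
\item[(c)] Suppose that $PX=P'X'$ is closed, where $X$ and $X'$ are reduced, have first layers of the same size, and have second layers of the same size. Then $P=P'$ and $X=X'$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Suppose that the strip is $YZ$, where $Y$ is nonempty and has no vertex in the first two layers. Let $Y'$ be $Y$ with its layers renumbered downwards by two. Write $Y_i$ and $Z_i$ for the interfaces of $Y$ and $Z$. Since $Y_0$ and $Y_1$ are empty, both $YZ$ and $ZY'$ have columns $Z_1Y_3Z_3Y_5\ldots$ and rows $Z_0Y_2Z_2Y_4\ldots$, so they represent the same permutation. Replacing $YZ$ by $ZY'$ decreases the sum of the layer numbers of the vertices, so repeating this step eventually gives a reduced strip.

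(b) If $F_i$ is empty for some $i\geq2$, then the later layers form a left factor, and so they are empty too.

(c) The vertices in $P'$ but not in $P$ form a left factor of $X$. None of them lies in the first two layers, where $P$ and $P'$ consist of the same initial trees. Hence there are no such vertices, and by symmetry $P=P'$.
\end{proof}

\begin{prop}\label{propDepth}
For every $m\geq1$, we have $\nu_m\geq4^{-1/m}\mu$.
\end{prop}

\begin{proof}
By Propositions~\ref{propGrid}, \ref{propBij} and~\ref{propReduced}(a), there are at least $a_n$ reduced strips with $n$ vertices. At least $a_n/(n+1)^2$ of them agree in the sizes of their first two layers. By Proposition~\ref{propReduced}(c), distinct sequences of these have distinct products. Thus $\nu_{n+1}^{\,n}\geq a_n/(n+1)^2$, and so $\sup_d\nu_d=\mu$.

Now take a closed strip of depth $d$ with $N$ vertices. For some $r$, the interfaces $W_i$ with $i\equiv r\pmod m$ have total length at most $2N/m$. Separate the $+$ letters from the $-$ letters in each of these interfaces. This breaks the strip into closed strips of depth at most $m$. Renumber the layers of each from $1$, and take their product. The original strip is determined by this product, the residue $r$, the sizes of the original layers, and the separated interfaces. There are at most $m(N+1)^d\,2^{2N/m}$ possibilities for the last three items. Hence $\nu_d\leq4^{1/m}\nu_m$ for every $d$.
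\end{proof}

A \emph{run} is a maximal factor of a contour word in which all letters have the same sign. Long runs would obstruct our cutting procedure, so we break them up with extra leaves. The argument is in the spirit of Kesten's pattern theorem~\cite{Kes}, which was brought to pattern avoidance by Atapour \& Madras~\cite{AM}.

\begin{prop}\label{propRuns}
Let $s\geq2$ and $R=\lceil16\log s\rceil$. The closed strips of depth $m$ in which every run has length at most $2R$ have growth rate at least $(1-1/s)^2\,\nu_m$.
\end{prop}

\begin{proof}
Call a leaf $p$ of a closed strip a \emph{pad} if $p^+$ directly follows a $-$ in the contour word, and each of $p^+$ and $p^-$ directly follows a letter of its own sign in its interface.

A pad $p$ can be inserted after any vertex $v$. Put $p^+p^-$ directly after $v^-$ in the contour word. In the interfaces, put $p^-$ directly after $v^-$, and put $p^+$ directly after $y^+$, the last $+$ letter of the subtree of $v$. This preserves (S1). Indeed, the leaf $p$ could occur in a forbidden arrangement only as a descendant, and it could then be replaced by $y$ or by $v$.

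Deleting a pad reverses such an insertion. For every other letter, neither operation changes the sign of the preceding letter in its contour word or interface. So neither changes which other vertices are pads. It follows that every closed strip is obtained uniquely from a \emph{core} $Y$, having no pads, by inserting some number $j_v\geq0$ of pads after each vertex $v$ of $Y$.

Let $\mathcal C$ be a set of closed strips of depth $m$ that is closed under inserting and deleting pads, with growth rate $\nu>1$. Let $\mathcal C'$ consist of its members whose $-$ runs have length at most $2R$. We claim that $\mathcal C'$ has growth rate at least $(1-1/s)\nu$.

Take $x$ with $1/\nu<x<1$, and write $|X|$ for the number of vertices of $X$. Then
$$\sum_{X\in\mathcal C}x^{|X|}\;=\;\sum_{\text{cores }Y\in\mathcal C}\Big(\frac{x}{1-x}\Big)^{|Y|}\;=\;\infty.$$
Given a core $Y$, divide each of its $-$ runs into consecutive groups of $R$ letters, followed by a remainder of fewer than $R$ letters. Require each group to contain some $v^-$ with $j_v\geq1$. A $-$ run of the resulting strip has at most one letter from a pad, followed by consecutive letters $v^-$ of $Y$, all but the last of which have $j_v=0$. Its length is therefore at most $1+2(R-1)+1=2R$.

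Since $x>1/16$, we have $(1-x)^R\leq1/s$. So each requirement multiplies the contribution of $Y$ by $1-(1-x)^R\geq1-1/s$. There are at most $|Y|$ requirements, and they involve disjoint sets of vertices. As $|X|\geq|Y|$ whenever $X$ has core $Y$, we obtain
$$\sum_{X\in\mathcal C'}\Big(\frac{x}{1-1/s}\Big)^{|X|}\;\geq\;\sum_{\text{cores }Y\in\mathcal C}\Big(\frac{x}{1-x}\Big)^{|Y|}\;=\;\infty.$$
Letting $x$ decrease to $1/\nu$ proves the claim.

Apply the claim to the set of all closed strips of depth $m$, and take reversals. This shows that the strips whose $+$ runs have length at most $2R$ have growth rate at least $(1-1/s)\nu_m\geq2$. Inserting a pad creates a $+$ run of length one and leaves the other $+$ runs unchanged. So this set is closed under inserting and deleting pads, and a second application of the claim completes the proof.
\end{proof}

\section{Cutting a strip into pieces}\label{sectCut}

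We now show that, once walls are allowed, strips of every length are plentiful.

\begin{prop}\label{propCut}
For $s\geq2$ and $1\leq m\leq s$,
$$w_m(s)\;\geq\;\mu^{s/2}\exp\Big(-O\big(s/m+m\log^2 s\big)\Big).$$
\end{prop}

\begin{proof}
Let $R$ be as in Proposition~\ref{propRuns}, and let $X$ be a closed strip of depth $m$ with $N$ vertices whose runs have length at most $2R$. Consider the list of words
$$W_0,\;D_1,\;W_1,\;D_2,\;\ldots,\;D_m,\;W_m.$$
Each of the $2N$ letters of $X$ occurs in exactly two of these words, which are adjacent in the list. Adjacent words have their common letters in the same order. So, by merging the words one at a time, we can arrange all the letters in a single sequence that respects the order of every word. Fix such a sequence, and cut it into \emph{segments} of $s$ letters, leaving a shorter remainder.

A segment meets each of the $2m+1$ words in a factor. Call this list of factors, regarded as words over $\{+,-\}$, the \emph{type} of the segment. Let $f$ be the number of types that arise, as $X$ and $N$ vary. The strip $X$ is determined by the sequence of its types and its remainder, for which the number of possibilities is bounded independently of $N$. So Propositions~\ref{propDepth} and~\ref{propRuns} give
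\begin{equation}\label{eqTypes}
f\;\geq\;\big((1-1/s)^2\,4^{-1/m}\mu\big)^{s/2}\;\geq\;\tfrac14\,2^{-s/m}\mu^{s/2}.
\end{equation}
For each type, choose one segment of that type in some strip $X$. We convert it into a strip of length $s$.

Call a vertex \emph{inner} if both of its letters are in the segment. Every descendant of an inner vertex is inner. The letters of the segment that do not belong to inner vertices are \emph{loose}. A loose letter $u^+$ is \emph{long} if some proper descendant $u'$ of $u$ has $u'^{\,+}$ after the segment. A loose letter $v^-$ is \emph{long} if some proper descendant $v'$ of $v$ has $v'^{\,-}$ before the segment. The other loose letters are \emph{stray}. We make three observations.

First, there are at most $4Rm$ stray letters. If $u^+$ is stray and $u\in F_i$, then $D_i$ has no $+$ between the end of the segment and $u^-$. So $u^-$ lies in the run containing the first letter of $D_i$ after the segment. This allows at most $2R$ stray $+$ letters in each layer, and the $-$ letters are bounded symmetrically.

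Secondly, no long letter lies in a span of an inner vertex. Let $u^+$ be long, with $u'^{\,+}$ after the segment. It is not in the positive span of an inner vertex, since $u$ would then be inner. If it were in the negative span of an inner vertex $v$, then we would have $v'^{\,-}<u^+<v^-<u'^{\,+}$ for some proper descendant $v'$ of $v$, contrary to (S1). The argument for a long $-$ letter is symmetric.

Thirdly, in each interface, every long $-$ letter precedes every long $+$ letter. For if $u^+<v^-$ and both are long, then again $v'^{\,-}<u^+<v^-<u'^{\,+}$.

Now take the forests of inner vertices as layers, and the factors of $W_0,\ldots,W_m$ as interfaces. Replace each long letter by a wall. Delete the stray letters, and append the same number of walls to the end of $W_0$. Condition (S1) is inherited from $X$, and (S2) follows from the second observation. So we have a strip of depth $m$ and length $s$.

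We claim that the type can be recovered from this strip and the following data:
\begin{itemize}
\item the number of stray letters, and the sign, interface and position of each;
\item the number of long $-$ letters in each interface.
\end{itemize}
The number of stray letters lets us remove the appended walls. By the third observation, we can then restore the signs of the remaining walls. Reinserting the stray letters recovers the factors of the interfaces, with their loose letters identified. The factor of $D_i$ consists of the contour words of the inner trees, with loose letters between them, and its loose $-$ letters precede its loose $+$ letters. The factors of $W_{i-1}$ and $W_i$ show how many inner trees precede each loose letter. So the factor of $D_i$ is also determined, as claimed.

By the first observation, the number of possibilities for the data is at most
$$(4Rm+1)\,\big(2(s+m+1)\big)^{4Rm}\,(s+1)^{m+1}\;=\;\exp\big(O(m\log^2s)\big).$$
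Together with~\eqref{eqTypes}, this gives the result.
\end{proof}

\section{Joining pieces into a permutation}\label{sectJoin}

A wall in $W_i$ can serve either as a $+$ letter of layer $i$ or as a $-$ letter of layer $i+1$. In this section we pair up the walls of many strips to form new vertices. The difficulty is that new vertices in adjacent layers must satisfy (S1), whatever the positions of the walls. We achieve this by staggering the strips. The staggered arrangement is made periodic, so that only one interface is lost at its ends. (Periodic boundary conditions for this class were proposed, in a different form, by Madras \& Troyka~\cite{MTr}.)

\begin{prop}\label{propJoin}
For all positive integers $m$, $s$ and $M$,
$$\bigg(\frac{w_m(s)}{(s+1)^{2m+1}}\bigg)^{2M}\;\leq\;4^s\,a_{Ms}.$$
In particular, $w_m(s)\leq(s+1)^{2m+1}\mu^{s/2}$.
\end{prop}

\begin{proof}
The \emph{profile} of a strip records the number of vertices in each layer and the number of walls in each interface. Let $\mathcal A$ be a set of at least $w_m(s)/(s+1)^{2m+1}$ strips of depth $m$ and length $s$ with a common profile. Let $h_j$ be the number of walls in interface $j$ of each of them.

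For each integer $p$, choose $P_p$ and $Q_p$ from $\mathcal A$, depending only on $p$ modulo $M$. There are $|\mathcal A|^{2M}$ choices. We call the strips $P_p$ and the reversals $\Qb_p$ \emph{pieces}. Order the pieces so that every $P_p$ precedes every $\Qb_q$, and pieces of the same kind are in increasing order of index.

We build layers $F_i$ and interfaces $W_i$ for all integers $i$. Place $P_p$ so that its interfaces contribute to $W_p,\ldots,W_{p+m}$. Place $\Qb_q$ so that its interfaces contribute to $W_{q-m},\ldots,W_q$; thus interface $j$ of $Q_q$, reversed, contributes to $W_{q-j}$. The layers of each piece are renumbered correspondingly. Let $W_i$ be the concatenation, in order, of the contributions from
$$P_{i-m},\;\ldots,\;P_i,\;\Qb_i,\;\ldots,\;\Qb_{i+m}.$$
Turn each wall of a piece $P_p$ into a \emph{new} $+$ letter, and each wall of a piece $\Qb_q$ into a \emph{new} $-$ letter.

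Next we define the contour word $D_i$. By (S2), a new $+$ letter in $W_i$ does not separate the $+$ letters of any tree of its piece. So it has a well-defined place between the trees that its piece contributes to layer $i$. The same is true of a new $-$ letter in $W_{i-1}$. Insert the new letters at these places in the contour words of the pieces, and let $D_i$ be the concatenation of the resulting words from
$$P_{i-m},\;\ldots,\;P_i,\;\Qb_{i-1},\;\ldots,\;\Qb_{i-1+m}.$$
(The pieces $P_i$ and $\Qb_{i-1}$ contribute only new letters.) For $0\leq j\leq m$, the piece $P_{i-j}$ supplies $h_j$ new $+$ letters to $D_i$, and the piece $\Qb_{i-1+j}$ supplies $h_j$ new $-$ letters. Hence $D_i$ is the contour word of a forest $F_i$, whose letters are ordered consistently with $W_{i-1}$ and $W_i$. Each vertex of $F_i$ is of one of two kinds:
\begin{itemize}
\item an \emph{old} vertex of some piece, with the same subtree as it had in that piece;
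\item a \emph{new} vertex, with its $+$ letter in $P_{i-j}$ and its $-$ letter in $\Qb_{i-1+j}$, for some $j$.
\end{itemize}
See Figure~\ref{figJoin}. The letters of the descendants of a new vertex lie in its two pieces or in pieces between them.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.6cm,y=1cm]
\draw[gray] (-0.4,0)--(7.4,0);
\foreach \a/\b/\h in {0/6/1.8,1/5/1.3,2/4/0.8}
  \draw[blue,thick] (\a,0.3) .. controls (\a,\h) and (\b,\h) .. (\b,0.3);
\foreach \a/\b/\h in {1/7/1.8,2/6/1.3,3/5/0.8}
  \draw[red,thick] (\a,-0.3) .. controls (\a,-\h) and (\b,-\h) .. (\b,-0.3);
\foreach \x/\l in {0/P_{i-2},1/P_{i-1},2/P_{i},3/P_{i+1},4/\Qb_{i-1},5/\Qb_{i},6/\Qb_{i+1},7/\Qb_{i+2}}
  \node[draw,fill=white,minimum height=0.62cm,minimum width=1.15cm] at (\x,0) {$\l$};
\end{tikzpicture}
\caption{The new vertices of layer $i$ (above) and layer $i+1$ (below) when $m=2$; a lower arc that starts no later than an upper arc ends strictly later}
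\label{figJoin}
\end{figure}

We now verify (S1). Suppose that $v'^{\,-}<u^+<v^-<u'^{\,+}$ in $W_i$, where $u\in F_i$ and $v\in F_{i+1}$.

If $v$ is old, then $u^+$ lies in the negative span of $v$, within a single piece. This contradicts (S1) for that piece if $u$ is old, and (S2) if $u$ is new. Likewise, if $u$ is old and $v$ is new, then $v^-$ was a wall in the positive span of $u$, which is impossible.

So both are new. Say that $u$ has its letters in $P_{i-j}$ and $\Qb_{i-1+j}$, and that $v$ has its letters in $P_{i+1-k}$ and $\Qb_{i+k}$. The letter $v'^{\,-}$ lies in $P_{i+1-k}$ or a later piece, and it precedes $u^+$. Hence $i+1-k\leq i-j$, that is, $k>j$. The letter $u'^{\,+}$ lies in $\Qb_{i-1+j}$ or an earlier piece, and it follows $v^-$. Hence $i+k\leq i-1+j$, that is, $k<j$. This contradiction establishes (S1).

Each interface $W_i$ has length $2s$. All layers have the same size, since the pieces share a profile, and so each has $s$ vertices. The layers $F_1,\ldots,F_M$, with their letters, therefore form a closed strip, which represents a $1324$-avoider of length $Ms$.

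Since every cell has $s$ points, this permutation determines its gridding, and hence $F_1,\ldots,F_M$ and $W_1,\ldots,W_{M-1}$. Suppose that we are also given $W_0$, for which there are at most $4^s$ possibilities. Then, by periodicity, we know every layer and every interface. The profile tells us which piece contributed each letter, and a vertex is new exactly when its two letters came from different pieces. So we can recover all the pieces, and $|\mathcal A|^{2M}\leq4^sa_{Ms}$.

For the final assertion, use $a_{Ms}\leq\mu^{Ms}$ and let $M$ tend to infinity.
\end{proof}

\section{Completing the count}\label{sectEnd}

Our main theorem follows by combining the last two propositions.

\begin{thmone}
There is a constant $C$ such that $a_n\geq\mu^n\exp\big(-C(n\log n)^{2/3}\big)$ for all $n\geq2$.
\end{thmone}

\begin{proof}
We may assume that $n$ is large. Let
$$m\;=\;\big\lceil(n/\log^2n)^{1/3}\big\rceil\qquad\text{and}\qquad s\;=\;\lfloor n/m\rfloor.$$
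Proposition~\ref{propJoin} with $M=m$, followed by Proposition~\ref{propCut}, gives
$$a_n\;\geq\;a_{ms}\;\geq\;4^{-s}\bigg(\frac{w_m(s)}{(s+1)^{2m+1}}\bigg)^{2m}\;\geq\;\mu^{ms}\exp\Big(-O\big(s+m^2\log^2s\big)\Big).$$
We have $n-ms<m$, and each of $m$, $s$ and $m^2\log^2s$ is $O\big((n\log n)^{2/3}\big)$.
\end{proof}

We turn to the trees. Proposition~\ref{propJoin} shows that allowing walls does not increase the growth rate. So closed strips that offer many places for walls must be rare. This applies in particular to strips whose subtrees are all small.

\begin{prop}\label{propSmall}
There is a constant $\delta>0$ such that, for all large $N$ and every $L\geq2$, at most
$$2(N+1)^2\mu^Ne^{-\delta N/L}$$
of the $1324$-avoiders of length $N$ have a gridding in which every subtree has fewer than $L$ points.
\end{prop}

\begin{proof}
By Proposition~\ref{propReduced}(a), it suffices to count reduced strips with $N$ vertices in which every subtree has fewer than $L$ vertices. A \emph{streak} is a maximal factor of an interface in which all letters have the same sign. We divide each interface into \emph{blocks} by cutting between any two consecutive letters that do not lie in a common span.

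We first dispose of strips with at most $\varepsilon N$ streaks. By Proposition~\ref{propReduced}(b), such a strip is determined by the following: the word $D_1D_2\ldots$; the positions in $W_0W_1\ldots$ at which streaks begin; the sign of each streak, and whether it begins an interface; and whether $F_1$ is empty. So their number is at most
$$2\cdot4^N\cdot4^{\varepsilon N}\sum_{j\leq\varepsilon N}\binom{2N}{j}.$$
We fix $\varepsilon>0$ small enough that this is at most $5^N$ for large $N$.

Next we show that the remaining strips have many blocks. Consider the spans in a block that are maximal under inclusion, ordered from left to right. Successive ones overlap. Spans of the same sign are nested or disjoint, so two overlapping maximal spans have opposite signs. By (S1), the one that starts first is positive. Hence a block has at most two maximal spans, and any two consecutive letters of the block lie in one of them. A span contains fewer than $L$ letters of its own sign, and so at most $2(L-1)$ changes of sign. Thus a block meets at most $4L$ streaks, and each remaining strip has at least $b=\varepsilon N/(4L)$ blocks.

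Let $\mathcal S$ be a set of these strips that agree in the sizes of their first two layers. Take any sequence of members of $\mathcal S$, insert any number of walls directly before each block, and form the product. The result is a strip of depth $N+1$. It determines the sequence, by erasing the walls and applying Proposition~\ref{propReduced}(c), and then it determines the inserted walls. Therefore, for $0<z<1$,
$$\sum_sw_{N+1}(s)\,z^s\;\geq\;\sum_{t\geq1}\Big(|\mathcal S|\,z^{2N}(1-z)^{-b}\Big)^t.$$
By Proposition~\ref{propJoin}, the left side converges when $z<\mu^{-1/2}$. So $|\mathcal S|\leq z^{-2N}(1-z)^b$ for all such $z$. Since $\mu^{-1/2}\geq\frac14$, it follows that $|\mathcal S|\leq\mu^N(3/4)^b$.

The total number of strips is thus at most $5^N+(N+1)^2\mu^N(3/4)^b$. As $\mu>9$ by~\cite{Bev}, this has the required form.
\end{proof}

\begin{thmtwo}
There is a constant $c>0$ such that the following holds for all but a proportion $\exp(-n^{2/3})$ of the $1324$-avoiders of length $n$, when $n$ is large. In every gridding, and for every integer $L$ with $2\leq L\leq n^{1/3}/\log n$, at least $cn/(L\log L)$ points are roots of subtrees with at least $L$ points. Consequently, the mean size of a subtree is $\Omega(\log\log n)$.
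\end{thmtwo}

\begin{proof}
Fix $L$ and let $K=cn/(L\log L)$, where $c\leq\frac12$, so that $K\leq n/2$. Suppose that an avoider has a gridding in which exactly $k<K$ points have subtrees of size at least $L$. Deleting these points leaves a permutation of length $n-k$ of the kind counted in Proposition~\ref{propSmall}.

To restore the deleted points we need their positions, their values, and their pattern, which avoids $1324$. There are at most $\binom nk^2\mu^k$ possibilities. If $c$ is a sufficiently small constant, then for every $L\geq2$,
$$\binom nk^2\;\leq\;\exp\Big(2K\log\frac{en}{K}\Big)\;=\;\exp\bigg(\frac{2cn}{L}\cdot\frac{\log\big((e/c)L\log L\big)}{\log L}\bigg)\;\leq\;e^{\delta n/(4L)}.$$
Summing over $k$, and using $n-k\geq n/2$, we find that at most $2(n+1)^3\mu^ne^{-\delta n/(4L)}$ avoiders fail for this value of $L$.

Now $n/L\geq n^{2/3}\log n$. Summing over $L$ and applying Theorem~\ref{thmMain}, the proportion of avoiders that fail for some $L$ is at most
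$$2(n+1)^4\exp\Big(C(n\log n)^{2/3}-\tfrac14\delta\,n^{2/3}\log n\Big),$$
which is less than $\exp(-n^{2/3})$ for large $n$.

Finally, the mean size of a subtree is the sum over $L\geq1$ of the proportion of subtrees with at least $L$ points. This is at least $c\sum1/(L\log L)$, summed over the stated range, which is $\Omega(\log\log n)$.
\end{proof}

We end with a heuristic remark about the conjectured exponent. Apart from logarithms, our exponent $\frac23$ comes from balancing two losses. One, of order $m^2$, is paid for cutting and joining the pieces. The other, of order $n/m$, is paid for ending a strip abruptly after $m$ layers, both in Proposition~\ref{propDepth} and in Proposition~\ref{propJoin}.

For a staircase of $m$ monotone cells the growth rate is $4\cos^2(\pi/(m+2))$, by~\cite{BevGrid}, so tapering the ends gradually costs only order $n/m^2$. If the same were true here, and could be combined with the joining construction, then the two losses would balance at $m\approx n^{1/4}$ and give the exponent $\frac12$ of~\eqref{eqConj}. We have not been able to prove this. The first step would be to improve Proposition~\ref{propDepth}.

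\begin{question}
Is $\mu-\nu_m$ of order $m^{-2}$?
\end{question}

\end{document}
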